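\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The boundary of a Sobolev extension domain]{Sobolev Extension Domains, Truncation and the Volume of the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents $1\leq q<p<\infty$ for which every $(W^{1,p},W^{1,q})$-extension domain in $\mathbb{R}^{n}$, $n\geq3$, has a boundary of measure zero. The critical value of $p$ is not a Sobolev exponent: for $n=3$ and $q=1$ it is the golden ratio. The proof applies level set estimates on thin spherical shells.
\end{abstract}
\maketitle

\section{Introduction}

Mart\'{\i}n and Milman \cite{MM} showed that the method of symmetrization by truncation of \cite{MMP} needs no boundary conditions. One subtracts a median, separates the two signs, and applies a Sobolev-Poincar\'{e} inequality to truncations in order to bound the measure of level sets. Two steps of our proof apply a truncation and a median splitting to the extensions of a given function, whose values are known only on a very small set. Our aim is to settle the problem of the volume of the boundary of Sobolev extension domains.

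Let $1\leq q\leq p<\infty$. A domain (a connected open set) $\Omega\subset\mathbb{R}^{n}$ is a \emph{$(p,q)$-extension domain} if there is a constant $C$ such that every $u\in W^{1,p}(\Omega)$ is the restriction of some $v\in W^{1,q}(\mathbb{R}^{n})$ with
\begin{equation}
\|v\|_{W^{1,q}(\mathbb{R}^{n})}\leq C\|u\|_{W^{1,p}(\Omega)}.\label{ext}
\end{equation}
The map $u\mapsto v$ is not required to be linear. For $p=q$, Haj\l asz, Koskela and Tuominen \cite{HKT} proved the measure density condition
\begin{equation}
|\Omega\cap B(x,r)|\geq cr^{n},\qquad x\in\overline{\Omega},\ 0<r\leq1,\label{dens}
\end{equation}
and $|\partial\Omega|=0$ then follows from the Lebesgue density theorem. For $q<p$, outward cusps are allowed (cf. \cite{MP}) and (\ref{dens}) fails. The problem is to decide for which $p$ and $q$ one still has $|\partial\Omega|=0$.

We denote the Sobolev exponents in dimensions $n$ and $n-1$ by
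\[
q^{\ast}=\frac{nq}{n-q}\quad(q<n),\qquad\bar{q}=\frac{(n-1)q}{n-1-q}\quad(q<n-1).
\]
Koskela, Ukhlov and Zhu \cite{KUZ} proved that $|\partial\Omega|=0$ if $n=2$ or $q>n-1$. For $q<n-1$ and large $p$ they constructed a $(p,q)$-extension domain with $|\partial\Omega|>0$. Their construction uses straight thin cylinders, which requires $p>\bar{q}$. Koskela and Mishra \cite{KM} then proved that $|\partial\Omega|=0$ if $p<q^{\ast}$. The recent paper \cite{AM} reviews these results and studies the question for Haj\l asz-Sobolev spaces. The cases left open are $q=n-1$ with $p\geq q^{\ast}$, and $q<n-1$ with $q^{\ast}\leq p\leq\bar{q}$. Our first theorem decides all of them.

\begin{theorem}
\label{teoA}Let $n\geq3$ and $1\leq q<p<\infty$. The following are equivalent.

(i) $|\partial\Omega|=0$ for every $(p,q)$-extension domain $\Omega\subset\mathbb{R}^{n}$.

(ii) $|\partial\Omega|=0$ for every bounded domain $\Omega\subset\mathbb{R}^{n}$ that has a bounded linear extension operator $W^{1,p}(\Omega)\rightarrow W^{1,q}(\mathbb{R}^{n})$.

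(iii) Either $q\geq n-1$, or $q<n-1$ and
\begin{equation}
n\left(\frac{p}{q^{\ast}}-1\right)\leq\frac{\bar{q}}{p}-1.\label{crit}
\end{equation}
\end{theorem}

The left side of (\ref{crit}) increases with $p$ and vanishes at $q^{\ast}$, while the right side decreases and vanishes at $\bar{q}$. Thus (\ref{crit}) says that $p\leq p_{c}$, where
\[
p_{c}=\frac{(n-1)q}{2(n-q)}\left(1+\sqrt{1+\frac{4(n-q)}{(n-1)(n-1-q)}}\,\right),\qquad q^{\ast}<p_{c}<\bar{q}.
\]
For example, if $n=3$ and $q=1$, then $q^{\ast}=3/2$, $\bar{q}=2$ and $p_{c}=(1+\sqrt{5})/2$. Theorem \ref{teoA} therefore goes beyond \cite{KUZ} and \cite{KM} in three ways. It covers $q=n-1$ for every $p$, it enlarges the range $p<q^{\ast}$ to $p\leq p_{c}$, and it gives boundaries of positive volume for all $p>p_{c}$.

The exponent $p_{c}$ is caused by the term $\|u\|_{L^{p}(\Omega)}$ in (\ref{ext}). To see this we remove that term. Let $L^{1,p}(\Omega)$ be the space of $u\in W_{loc}^{1,p}(\Omega)$ with $\nabla u\in L^{p}(\Omega)$. Call $\Omega$ a \emph{homogeneous $(p,q)$-extension domain} if every $u\in L^{1,p}(\Omega)$ has an extension $v\in L^{1,q}(\mathbb{R}^{n})$ with $\|\nabla v\|_{L^{q}(\mathbb{R}^{n})}\leq C\|\nabla u\|_{L^{p}(\Omega)}$. The threshold then moves to $\bar{q}$, and the endpoint changes sides.

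\begin{theorem}
\label{teoB}Let $n\geq3$ and $1\leq q<p<\infty$. The following are equivalent.

(i) $|\partial\Omega|=0$ for every homogeneous $(p,q)$-extension domain $\Omega\subset\mathbb{R}^{n}$.

(ii) $|\partial\Omega|=0$ for every bounded domain $\Omega\subset\mathbb{R}^{n}$ that has a bounded linear extension operator $L^{1,p}(\Omega)\rightarrow L^{1,q}(\mathbb{R}^{n})$.

(iii) $\frac{1}{q}-\frac{1}{p}<\frac{1}{n-1}$.
\end{theorem}

We also determine when a power-type substitute for (\ref{dens}) survives. Put $r_{\Omega}=\min\{1,\frac{1}{2}\diam\Omega\}$ and
\[
\Theta_{\Omega}(x)=\sup_{0<r\leq r_{\Omega}}\frac{|B(x,r)|}{|\Omega\cap B(x,r)|},\qquad x\in\overline{\Omega}.
\]
Condition (\ref{dens}) means that $\Theta_{\Omega}$ is bounded. Below $p_{c}$ it is replaced by an estimate for the decreasing rearrangement $\Theta_{\Omega}^{\ast}$.

\begin{theorem}
\label{teoC}Let $n\geq3$, $1\leq q<n-1$ and $q<p<\infty$.

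(i) If $p<p_{c}$, there is $s=s(n,p,q)>0$ such that every bounded $(p,q)$-extension domain satisfies, with constants $c,C>0$ that depend on the domain,
\[
\Theta_{\Omega}^{\ast}(t)\leq Ct^{-1/s}\quad(t>0),\qquad|\Omega\cap B(x,r)|\geq cr^{n+n/s}\quad(x\in\overline{\Omega},\ 0<r\leq r_{\Omega}).
\]

(ii) If $p\geq p_{c}$, there is a bounded $(p,q)$-extension domain for which no estimate $|\Omega\cap B(x,r)|\geq cr^{\nu}$ $(x\in\overline{\Omega},\ 0<r\leq r_{\Omega})$ holds with $c,\nu>0$.
\end{theorem}

Besides \cite{MM}, the proofs use several known ideas. Testing the extension property on cut-off functions is the method of \cite{HKT}. Adding test functions with disjoint supports is the idea behind the set function of Ukhlov used in \cite{KUZ} and \cite{KM}. The combination of the Sobolev inequality on spheres with a cut-off that varies only on well chosen spheres is taken from the work of Bella and Sch\"{a}ffner \cite{BS} on elliptic equations, and our iteration is of De Giorgi type. The examples follow \cite{KUZ} in attaching thin fibres to a cube. What is new is the iteration over shrinking shells, in which a capacity controls both the cross sections and the volume, and the shape of the fibres. These carry small beads, which increase the $L^{p}$ norm of a function more than they increase the cost of extending it. Both arguments lead to the same inequality (\ref{crit}).

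We write $X\preceq Y$, or $Y\succeq X$, if $X\leq CY$ with $C$ depending only on $n,p,q$. Section \ref{sec2} contains the truncation estimates and the test functions built from them. Theorems \ref{teoA} and \ref{teoB} are proved in Section \ref{sec3}, and Theorem \ref{teoC} in Section \ref{sec4}. A routine extension lemma is left to an appendix.

\section{\label{sec2}Level Set Inequalities on Shells by Truncation}

In this section $1\leq q<n-1$, $q<p<\bar{q}$ and $\gamma=q/\bar{q}$. Let $B=B(0,3)$. Given a radius $\rho$, and $t>0$ such that $J_{t}=(\rho-t,\rho+t)\subset(1,3)$, we put
\[
A_{t}=\{y:|y|\in J_{t}\},\qquad\mathcal{E}(w,U)=\int_{U}\left(|\nabla w|^{q}+|w|^{q}\right)dy.
\]
The cross sections of a measurable set $F$ are measured by
\[
h_{F}(\sigma)=\mathcal{H}^{n-1}(\{\omega\in S^{n-1}:\sigma\omega\in F\}),
\]
and $h_{F}^{\ast}$ is the decreasing rearrangement of $h_{F}|_{J_{t}}$. In particular, $h_{F}\leq h_{F}^{\ast}(s)$ on $J_{t}$ outside a set of measure at most $s$. The Jacobian of polar coordinates lies between $1$ and $3^{n-1}$ on all these shells.

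\begin{definition}
For $0\leq s_{1}<s_{2}$, the truncation of $w$ between the levels $s_{1}$ and $s_{2}$ is $w_{s_{1}}^{s_{2}}=\min\{(w-s_{1})_{+},s_{2}-s_{1}\}$.
\end{definition}

\begin{lemma}
\label{level}Let $w\in W^{1,q}(A_{t})$, $e=\mathcal{E}(w,A_{t})$ and $F=\{y\in A_{t}:w(y)\geq1\}$. Then
\begin{equation}
h_{F}^{\ast}(s)\preceq(e/s)^{1/\gamma},\qquad0<s<2t,\label{l1}
\end{equation}
and
\begin{equation}
|F\cap A_{t/2}|\preceq e^{q^{\ast}/q}+t\,(e/t)^{1/\gamma}.\label{l2}
\end{equation}
\end{lemma}

\begin{proof}
For a.e. $\sigma\in J_{t}$ the function $\omega\mapsto w(\sigma\omega)$ belongs to $W^{1,q}(S^{n-1})$. The Sobolev inequality on the sphere gives
\[
h_{F}(\sigma)^{\gamma}\leq\|w(\sigma\,\cdot)\|_{L^{\bar{q}}(S^{n-1})}^{q}\preceq\int_{S^{n-1}}\left(|\nabla w|^{q}+|w|^{q}\right)(\sigma\omega)\,d\omega.
\]
Integrating in $\sigma$ we get $s\,h_{F}^{\ast}(s)^{\gamma}\leq\int_{J_{t}}h_{F}^{\gamma}\,d\sigma\preceq e$, which is (\ref{l1}).

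To prove (\ref{l2}), let $g=2w_{1/2}^{1}$ and $F'=\{w\geq1/2\}$. Then $0\leq g\leq1$, $g=1$ on $F$, $g=0$ outside $F'$, and $|\nabla g|\leq2|\nabla w|$. By (\ref{l1}) applied to $2w$, there is a set $J'\subset J_{t}$ with $|J'|\geq t$ on which $h_{F'}\preceq H:=(e/t)^{1/\gamma}$. For a.e. $\omega$ and a.e. $\sigma\in J_{t}$,
\[
g(\sigma\omega)\leq\frac{1}{|J'|}\int_{J'}g(\sigma'\omega)\,d\sigma'+\int_{J_{t}}|\nabla g|(\sigma'\omega)\,d\sigma'.
\]
We raise this to the power $q$, use H\"{o}lder's inequality, and integrate in $\sigma$ and $\omega$. The result is
\[
\int_{A_{t}}g^{q}\,dy\preceq\int_{J'}h_{F'}\,d\sigma+t^{q}e\preceq tH+t^{q}e.
\]
If $t^{q}e\leq tH$, then $|F|\leq\int_{A_{t}}g^{q}\preceq tH$ and we are done. Otherwise $\int_{A_{t}}g^{q}\preceq t^{q}e$. Choose $\zeta\in C_{c}^{\infty}(A_{t})$ with $0\leq\zeta\leq1$, $\zeta=1$ on $A_{t/2}$ and $|\nabla\zeta|\leq4/t$. By the Sobolev inequality in $\mathbb{R}^{n}$,
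\[
|F\cap A_{t/2}|^{q/q^{\ast}}\preceq\int|\nabla(\zeta g)|^{q}\,dy\preceq e+t^{-q}\int_{A_{t}}g^{q}\,dy\preceq e.\qedhere
\]
\end{proof}

For the rest of the section, $G$ is an open set that meets every sphere $\{|y|=\sigma\}$, $1<\sigma<3$, and $0\leq\lambda\leq1$. We define
\begin{align*}
\mathcal{N}(u)&=\int_{G}\left(|\nabla u|^{p}+\lambda|u|^{p}\right)dy,\\
\capa(t)&=\inf\{\mathcal{E}(w,A_{t}):w\in W^{1,q}(A_{t}),\ w\geq1\text{ a.e. on }G\cap A_{t}\}.
\end{align*}
By a \emph{cut-off for $A_{t}$} we mean a Lipschitz function with values in $[0,1]$ that equals $1$ on $A_{t/4}$ and vanishes outside $A_{t}$.

\begin{lemma}
\label{cut}We have $\capa(t)>0$ and $\liminf_{t\rightarrow0}\capa(t)/t>0$. Moreover, there is a cut-off $u$ for $A_{t}$ such that
\begin{equation}
\mathcal{N}(u)\preceq t^{1-p}\left(\frac{\capa(t)}{t}\right)^{1/\gamma}+\lambda\capa(t)^{q^{\ast}/q}.\label{cuteq}
\end{equation}
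\end{lemma}

\begin{proof}
Taking the infimum over $w$ in Lemma \ref{level}, we see that (\ref{l1}) and (\ref{l2}) hold with $F=G\cap A_{t}$ and $e=\capa(t)$. Since $G$ is open and meets every sphere, $h_{G}$ is locally bounded below by positive constants. Hence (\ref{l1}) with $s=t$ gives the first two assertions.

Let $J'=\{\sigma\in J_{t}:h_{G}(\sigma)\leq h_{G}^{\ast}(t/8)\}$, and let
\[
I_{1}=J'\cap(\rho-t/2,\rho-t/4),\qquad I_{2}=J'\cap(\rho+t/4,\rho+t/2).
\]
Both sets have measure at least $t/8$. Put
\[
u(y)=\int_{0}^{|y|}\left(\frac{\chi_{I_{1}}(\sigma)}{|I_{1}|}-\frac{\chi_{I_{2}}(\sigma)}{|I_{2}|}\right)d\sigma.
\]
This is a cut-off for $A_{t}$ that vanishes outside $A_{t/2}$. By (\ref{l1}),
\[
\int_{G}|\nabla u|^{p}\,dy\preceq t^{1-p}h_{G}^{\ast}(t/8)\preceq t^{1-p}(\capa(t)/t)^{1/\gamma}.
\]
Finally, $\int_{G}u^{p}\leq|G\cap A_{t/2}|$, which we estimate by (\ref{l2}). The last term of (\ref{l2}) is absorbed in the first term of (\ref{cuteq}), because $\lambda t\leq t^{1-p}$.
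\end{proof}

We can now show that a set of small volume carries a function that is expensive to extend.

\begin{theorem}
\label{test}There are constants $c_{0},M>0$, depending only on $n,p,q$, with the following property. Let $K\geq1$ and $|G\cap B|\leq c_{0}K^{-M}$, and assume that one of these conditions holds:

a. $\lambda=0$;

b. $p<p_{c}$;

c. $p=p_{c}$ and $\lambda\leq c_{0}K^{-M}$.

\noindent Then there is a Lipschitz function $u$, vanishing outside $B$, such that $\mathcal{N}(u)\leq1$ and
\[
\int_{B}|\nabla v|^{q}\,dy\succeq K\quad\text{for all }v\in W^{1,q}(B)\text{ with }v=u\text{ a.e. on }G\cap B.
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\rho\in[\frac{5}{4},\frac{7}{4}]\cup[\frac{9}{4},\frac{11}{4}]$. We claim that there are $t\in(0,\frac{1}{4}]$ and a Lipschitz function $u_{\rho}\geq0$, vanishing outside $A_{t}$, such that
\begin{equation}
\mathcal{N}(u_{\rho})\leq t,\qquad\mathcal{E}(w,A_{t})\geq Kt\ \text{ whenever }w\geq u_{\rho}\text{ a.e. on }G\cap A_{t}.\label{claim}
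\end{equation}
Here $w$ ranges over $W^{1,q}(A_{t})$.

Suppose that the claim is false. Let $t\leq\frac{1}{4}$, let $u$ be a cut-off for $A_{t}$ with $\mathcal{N}(u)\leq\nu$, $\nu>0$, and put $\alpha=(t/\nu)^{1/p}$. Then $\mathcal{N}(\alpha u)\leq t$, so there is $w$ with $w\geq\alpha u$ on $G\cap A_{t}$ and $\mathcal{E}(w,A_{t})<Kt$. The function $w/\alpha$ is admissible for $\capa(t/4)$. Therefore
\begin{equation}
\capa(t/4)\leq Kt^{1-q/p}\nu^{q/p}.\label{basic}
\end{equation}
With the cut-off of Lemma \ref{cut} this becomes
\[
\capa(t/4)\preceq K\left[t^{1-q}\left(\frac{\capa(t)}{t}\right)^{\bar{q}/p}+\lambda^{q/p}t^{1-q/p}\capa(t)^{q^{\ast}/p}\right].
\]
Write $\capa(t)=t^{1+a}X(t)$, where $a=pq/(\bar{q}-p)>0$. Since $a\bar{q}/p-q=a$, there is $C_{1}=C_{1}(n,p,q)\geq1$ such that
\begin{equation}
X(t/4)\leq C_{1}K\left[X(t)^{\bar{q}/p}+\lambda^{q/p}t^{\mu}X(t)^{q^{\ast}/p}\right],\qquad0<t\leq\tfrac{1}{4}.\label{iter}
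\end{equation}
Using $q^{\ast}-q=qq^{\ast}/n$, we find that the exponent $\mu$ is
\[
\mu=\frac{q^{\ast}-q}{p}-a\,\frac{p-q^{\ast}}{p}=\frac{qq^{\ast}}{n(\bar{q}-p)}\left[\left(\frac{\bar{q}}{p}-1\right)-n\left(\frac{p}{q^{\ast}}-1\right)\right].
\]
Thus $\mu>0$ if $p<p_{c}$, and $\mu=0$ if $p=p_{c}$.

Let $\tau=(2C_{1}K)^{-p/(\bar{q}-p)}$, so that $2C_{1}K\tau^{\bar{q}/p}=\tau$. We choose $t_{0}\leq\frac{1}{4}$ such that
\begin{equation}
\lambda^{q/p}t^{\mu}\leq\tau^{(\bar{q}-q^{\ast})/p},\qquad0<t\leq t_{0}.\label{small}
\end{equation}
In case a we take $t_{0}=\frac{1}{4}$. In case b we take $t_{0}=\min\{\frac{1}{4},\tau^{(\bar{q}-q^{\ast})/(p\mu)}\}$. In case c we take $t_{0}=\frac{1}{4}$, and (\ref{small}) holds if $c_{0}$ is small and $M$ is large. By (\ref{iter}) and (\ref{small}),
\begin{equation}
t\leq t_{0}\ \text{ and }\ X(t)\leq\tau\quad\Longrightarrow\quad X(t/4)\leq\tau.\label{barrier}
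\end{equation}

To start the iteration, use in (\ref{basic}) a cut-off for $A_{t_{0}}$ whose gradient is at most $2/t_{0}$. For it we may take $\nu\preceq t_{0}^{-p}|G\cap B|$, and so
\[
X(t_{0}/4)\preceq Kt_{0}^{-a-q-q/p}|G\cap B|^{q/p}.
\]
Both $\tau$ and $t_{0}$ are bounded below by a constant times a fixed negative power of $K$. Hence $X(t_{0}/4)\leq\tau$ if $c_{0}$ is small and $M$ is large. By (\ref{barrier}), $\capa(t)/t\leq\tau t^{a}$ for all $t=4^{-k}t_{0}$, $k\geq1$. This contradicts Lemma \ref{cut} and proves the claim.

\emph{Step 2.} The intervals $(\rho-t,\rho+t)$ given by Step 1 for $\rho\in[\frac{5}{4},\frac{7}{4}]$ cover $[\frac{5}{4},\frac{7}{4}]$ and lie in $(1,2)$. By compactness and Vitali's lemma, we can select finitely many disjoint ones whose half-lengths satisfy $\frac{1}{12}\leq\sum t_{i}\leq\frac{1}{2}$. Let $u_{1}$ be the sum of the corresponding functions $u_{\rho}$. It is non-negative and vanishes outside $U_{1}=\{1<|y|<2\}$. In the same way we obtain $u_{2}\geq0$, vanishing outside $U_{2}=\{2<|y|<3\}$. Summing (\ref{claim}), we have for $j=1,2$ and $w\in W^{1,q}(B)$
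\begin{equation}
\mathcal{N}(u_{j})\leq\tfrac{1}{2},\qquad\mathcal{E}(w,B)\geq\tfrac{K}{12}\ \text{ whenever }w\geq u_{j}\text{ a.e. on }G\cap U_{j}.\label{two}
\end{equation}

\emph{Step 3.} Let $u=u_{1}-u_{2}$, so that $\mathcal{N}(u)\leq1$. Suppose that $v\in W^{1,q}(B)$ agrees with $u$ on $G\cap B$. As in \cite{MM}, we split $v$ at a median $m$, that is, a number with $|\{v\geq m\}|\geq|B|/2$ and $|\{v\leq m\}|\geq|B|/2$. If $m\leq0$, then $w=(v-m)_{+}$ satisfies $w\geq u_{1}$ on $G\cap U_{1}$. If $m>0$, then $w=(m-v)_{+}$ satisfies $w\geq u_{2}$ on $G\cap U_{2}$. In both cases $w$ vanishes on at least half of $B$. The Poincar\'{e} inequality and (\ref{two}) give
\[
K\preceq\mathcal{E}(w,B)\preceq\int_{B}|\nabla w|^{q}\,dy\leq\int_{B}|\nabla v|^{q}\,dy.\qedhere
\]
\end{proof}

\section{\label{sec3}Proof of Theorems \ref{teoA} and \ref{teoB}}

The positive results follow from a packing estimate. Let $q<n-1$. In parallel with Theorem \ref{test}, we consider three cases:

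a. $\Omega$ is a homogeneous $(p,q)$-extension domain and $q<p<\bar{q}$;

b. $\Omega$ is a $(p,q)$-extension domain and $q<p<p_{c}$;

c. $\Omega$ is a $(p,q)$-extension domain and $p=p_{c}$.

\noindent For $K\geq1$, we call a ball $B(x,r)$ with $x\in\overline{\Omega}$ and $0<r\leq r_{\Omega}$ \emph{$K$-thin} if
\[
|\Omega\cap B(x,r)|\leq c_{0}K^{-M}(r/3)^{n}
\]
and, in case c, also $(r/3)^{p}\leq c_{0}K^{-M}$.

\begin{lemma}
\label{pack}In each of the three cases there is a constant $C_{\Omega}$, independent of $K$, such that every family of disjoint $K$-thin balls satisfies
\[
\sum_{i}|B_{i}|\leq C_{\Omega}K^{-p/(p-q)}.
\]
\end{lemma}

\begin{proof}
We may assume that the family is finite. Write $B_{i}=B(x_{i},3R_{i})$ and $G_{i}=(\Omega-x_{i})/R_{i}$. Since $\Omega$ is connected, $x_{i}\in\overline{\Omega}$ and $3R_{i}\leq\frac{1}{2}\diam\Omega$, the set $G_{i}$ meets every sphere $\{|y|=\sigma\}$, $1<\sigma<3$. We apply Theorem \ref{test} to $G_{i}$, with $\lambda=0$ in case a and $\lambda=R_{i}^{p}$ otherwise. If $u_{i}$ is the resulting function, let
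\[
u(x)=\sum_{i}R_{i}\,u_{i}\left(\frac{x-x_{i}}{R_{i}}\right),\qquad V=\sum_{i}R_{i}^{n}.
\]
Then $\int_{\Omega}|\nabla u|^{p}\leq V$ in case a, and $\int_{\Omega}(|\nabla u|^{p}+|u|^{p})\leq V$ in the other cases. Let $v$ be an extension of $u|_{\Omega}$ given by the hypothesis. Theorem \ref{test}, applied in each $B_{i}$ after rescaling, yields
\begin{equation}
KV\preceq\int_{\bigcup B_{i}}|\nabla v|^{q}\,dx\leq C\,V^{q/p},\label{packeq}
\end{equation}
where $C$ depends on $\Omega$. The lemma follows.
\end{proof}

For the negative results we write $x=(x',x_{n})$. We denote by $D(z,r)$ the discs of $\mathbb{R}^{n-1}$, and $D(r)=D(0,r)$. We need the following extension from a tube, of a kind familiar from \cite{MP}. It is proved in the appendix.

\begin{lemma}
\label{tube}Let $0<L\leq1$, let $\psi:[-1,L]\rightarrow(0,1]$ be $1$-Lipschitz, and let $T=\{x:-1<x_{n}<L,\ |x'|<\psi(x_{n})\}$. There is a linear operator $P$, defined on the functions $w\in W^{1,q}(T)$ that vanish for $x_{n}<0$, such that $Pw=w$ on $T$ and
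\[
\|Pw\|_{W^{1,q}(\mathbb{R}^{n})}\preceq\|\nabla w\|_{L^{q}(T)}+\|w/\psi(x_{n})\|_{L^{q}(T)}.
\]
The function $Pw$ vanishes for $x_{n}<0$ and for $|x'|\geq2\max\psi$. If $w$ vanishes for $x_{n}$ in an interval $I\subset(0,L)$, then so does $Pw$.
\end{lemma}

\begin{definition}
A \emph{fibre} of length $L\leq1$ and width $\beta$ consists of a domain $S$ with
\[
\{0\}\times(-1,L)\subset S\subset D(\beta)\times(-1,L)
\]
and a bounded linear operator
\[
E_{S}:\{w\in W^{1,p}(S):w=0\text{ for }x_{n}<0\}\rightarrow W^{1,q}(\mathbb{R}^{n})
\]
such that $E_{S}w=w$ on $S$, and $E_{S}w=0$ for $x_{n}<0$ and for $|x'|\geq2\beta$.
\end{definition}

A fibre of width $\beta$ is also a fibre of any larger width.

\begin{lemma}
\label{glue}Let $S_{k}$ be fibres of widths $\beta_{k}$ with $\sum\|E_{S_{k}}\|<\infty$. Suppose that the closed discs $\overline{D(z_{k},2\beta_{k})}$ are disjoint and contained in $(0,1)^{n-1}$. Let $Q=(0,1)^{n-1}\times(-1,0)$ and
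\[
\Omega=Q\cup\bigcup_{k}\left((z_{k},0)+S_{k}\right).
\]

(i) $\Omega$ is a bounded domain with a bounded linear extension operator $W^{1,p}(\Omega)\rightarrow W^{1,q}(\mathbb{R}^{n})$.

(ii) If there are fibres of length $1$ whose width and norm are both arbitrarily small, then the $S_{k}$ and $z_{k}$ can be chosen so that $|\partial\Omega|>0$.
\end{lemma}

\begin{proof}
(i) Each translated fibre is connected and meets $Q$, so $\Omega$ is a domain. Let $E_{0}:W^{1,p}(Q)\rightarrow W^{1,p}(\mathbb{R}^{n})$ be a bounded linear extension operator whose values are supported in a fixed ball. Given $u\in W^{1,p}(\Omega)$, put $g=E_{0}(u|_{Q})$ and $w=u-g$. Then $w$ vanishes on $Q$. Denote by $E_{k}w$ the extension of $w$ from the $k$-th translated fibre, and set
\[
Eu=g+\sum_{k}E_{k}w.
\]
The series converges absolutely in $W^{1,q}(\mathbb{R}^{n})$, and $E$ is bounded. All the $E_{k}w$ vanish on $Q$, and all but the $k$-th vanish on the $k$-th fibre. Hence $Eu=u$ on $\Omega$.

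(ii) Let $(O_{k})$ be a countable base of open subsets of $(0,1)^{n-1}$. We choose inductively disjoint closed discs $D_{k}=\overline{D(z_{k},2\beta_{k})}\subset(0,1)^{n-1}$ of measure at most $2^{-k-1}$, $k\geq1$. We take $D_{k}\subset O_{k}$ unless $O_{k}$ is covered by the previous discs. The union of the $D_{k}$ is then dense, and $\Gamma=(0,1)^{n-1}\setminus\bigcup D_{k}$ has measure at least $\frac{1}{2}$. Every neighbourhood of a point of $\Gamma$ meets infinitely many discs, so each point of $\Gamma$ is a limit of centres $z_{k}$. Let $S_{k}$ be a fibre of length $1$, width $\beta_{k}$ and norm at most $2^{-k}$. Then $\Gamma\times(0,1)\subset\overline{\Omega}\setminus\Omega$.
\end{proof}

The next lemma constructs the fibres with beads. We use the notation
\[
\delta=\frac{1}{q}-\frac{1}{p},\qquad\kappa=n\delta-1=n\left(\frac{1}{q^{\ast}}-\frac{1}{p}\right),\qquad\eta=1-(n-1)\delta=(n-1)\left(\frac{1}{p}-\frac{1}{\bar{q}}\right).
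\]

\begin{lemma}
\label{beads}Let $q<n-1$, $p_{c}\leq p<\bar{q}$ and $0<L\leq1$. There is a sequence of fibres of length $L$, with widths tending to $0$, such that $\|E_{S}\|\preceq L^{\delta}$. If $p>p_{c}$, their norms also tend to $0$.
\end{lemma}

\begin{proof}
Here $\kappa>0$, $\eta>0$ and $\delta=\kappa+\eta$. We first choose $b,d>0$ such that
\begin{equation}
b\kappa\geq\delta,\qquad d\eta\leq1,\qquad d(n-1-p\eta)\geq nb-1.\label{bd}
\end{equation}
For $b=\delta/\kappa$ and $d=1/\eta$ the first two relations are equalities. Since then $nb-1=1/\kappa$, and since $n-1-p\eta=(n-1)p/\bar{q}$, the third reads $(n-1)p\kappa/\bar{q}\geq\eta$. This is
\[
n\left(\frac{p}{q^{\ast}}-1\right)\geq\frac{\bar{q}}{p}-1,
\]
that is, $p\geq p_{c}$. If $p>p_{c}$, we increase $b$ and decrease $d$ slightly, so that all three inequalities in (\ref{bd}) are strict. In either case $b>1$, and $d>b$ because $d(n-1)>nb-1>(n-1)b$.

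For a large integer $N$, let $\ell=L/N$, $\beta=\ell^{b}$ and $r=\ell^{d}$. Then $r<\beta<\ell/4$. Let $I_{j}=((j-1)\ell,j\ell)$, $1\leq j\leq N$, and let $m_{j}$ be the midpoint of $I_{j}$. We define
\[
T=D(r)\times(-1,L),\qquad Z_{j}=D(\beta)\times(m_{j}-\beta,m_{j}+\beta),\qquad Z=\bigcup_{j}Z_{j},\qquad S=T\cup Z.
\]
The doubled beads $2Z_{j}\subset D(2\beta)\times I_{j}$ are disjoint.

\emph{The operator.} Let $w\in W^{1,p}(S)$ vanish for $x_{n}<0$. By rescaling an extension operator for a fixed cylinder, we extend $w|_{Z_{j}}$ linearly to a function $v_{j}$ with compact support in $2Z_{j}$. The sum $v=\sum v_{j}$ satisfies
\[
\|v\|_{W^{1,q}(\mathbb{R}^{n})}\preceq\|\nabla w\|_{L^{q}(Z)}+\beta^{-1}\|w\|_{L^{q}(Z)}.
\]
With $P$ as in Lemma \ref{tube} for $\psi\equiv r$, we put
\[
E_{S}w=v+P\left((w-v)|_{T}\right).
\]
Clearly $E_{S}w=w$ on $T$. On $T$ the function $w-v$ vanishes for $|x_{n}-m_{j}|<\beta$. The second term therefore vanishes at those heights, and $E_{S}w=w$ on $Z_{j}$ as well. The support conditions for a fibre of width $\beta$ also hold.

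On a.e. horizontal hyperplane, the inequalities of H\"{o}lder and Sobolev give
\[
\|v(\cdot,x_{n})\|_{L^{q}(D(r))}\preceq r\|v(\cdot,x_{n})\|_{L^{\bar{q}}(\mathbb{R}^{n-1})}\preceq r\|\nabla v(\cdot,x_{n})\|_{L^{q}(\mathbb{R}^{n-1})}.
\]
Hence $r^{-1}\|v\|_{L^{q}(T)}\preceq\|\nabla v\|_{L^{q}(\mathbb{R}^{n})}$, and Lemma \ref{tube} yields
\[
\|E_{S}w\|_{W^{1,q}(\mathbb{R}^{n})}\preceq\|\nabla w\|_{L^{q}(S)}+\beta^{-1}\|w\|_{L^{q}(Z)}+r^{-1}\|w\|_{L^{q}(T)}.
\]
We have $|Z|\preceq L\beta^{n}/\ell$, and $w=0$ for $x_{n}<0$. By H\"{o}lder's inequality the right hand side is therefore
\begin{equation}
\preceq L^{\delta}\left(\beta^{(n-1)\delta}\|\nabla w\|_{L^{p}(S)}+\beta^{\kappa}\ell^{-\delta}\|w\|_{L^{p}(Z)}+r^{-\eta}\|w\|_{L^{p}(T)}\right).\label{three}
\end{equation}

\emph{The role of the beads.} Integration along vertical segments gives
\[
\int_{D(r)\times I_{j}}|w|^{p}\preceq\ell^{p}\int_{D(r)\times I_{j}}|\nabla w|^{p}+\frac{\ell}{\beta}\int_{T\cap Z_{j}}|w|^{p}.
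\]
Let $\bar{w}_{j}$ be the mean of $w$ on $Z_{j}$. By the Poincar\'{e} inequality on $Z_{j}$,
\[
\int_{T\cap Z_{j}}|w|^{p}\preceq\int_{Z_{j}}|w-\bar{w}_{j}|^{p}+|T\cap Z_{j}|\,|\bar{w}_{j}|^{p}\preceq\beta^{p}\int_{Z_{j}}|\nabla w|^{p}+\left(\frac{r}{\beta}\right)^{n-1}\int_{Z_{j}}|w|^{p}.
\]
We sum over $j$ and use $\ell\beta^{p-1}\leq\ell^{p}$ to obtain
\[
\|w\|_{L^{p}(T)}\preceq\ell\,\|\nabla w\|_{L^{p}(S)}+\left(\frac{\ell r^{n-1}}{\beta^{n}}\right)^{1/p}\|w\|_{L^{p}(Z)}.
\]
Together with (\ref{three}) this shows that
\[
\|E_{S}\|\preceq L^{\delta}\left(\ell^{b(n-1)\delta}+\ell^{b\kappa-\delta}+\ell^{1-d\eta}+\ell^{[d(n-1-p\eta)-nb+1]/p}\right).
\]
By (\ref{bd}) all the exponents are non-negative, and they are positive if $p>p_{c}$. It remains to let $N\rightarrow\infty$.
\end{proof}

\subsection{The proof of Theorem \ref{teoA}}

\begin{proof}
$(iii)\rightarrow(i)$. Assume first that $q<n-1$ and $p\leq p_{c}$. Since $\partial\Omega\cap\Omega=\emptyset$, the set $\Omega$ has density zero at almost every point of $\partial\Omega$. For any $K\geq1$, each such point is the centre of a $K$-thin ball. The $5r$-covering lemma and Lemma \ref{pack} give
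\[
|\partial\Omega|\leq5^{n}C_{\Omega}K^{-p/(p-q)}.
\]
Letting $K\rightarrow\infty$, we get $|\partial\Omega|=0$.

Now let $q\geq n-1$. As $q_{1}$ increases to $n-1$, the exponent $\bar{q}_{1}$ tends to infinity while $q_{1}^{\ast}$ stays bounded. So we can fix $q_{1}<n-1$ such that $(p,q_{1})$ satisfies (\ref{crit}) strictly. The proof of Lemma \ref{pack} uses the extension only through (\ref{packeq}). For balls contained in a fixed bounded set, H\"{o}lder's inequality shows that the upper bound in (\ref{packeq}) remains true with $q_{1}$ in place of $q$. The previous argument, with $q_{1}$ in place of $q$, then shows that every bounded subset of $\partial\Omega$ has measure zero.

$(i)\rightarrow(ii)$ is immediate.

$(ii)\rightarrow(iii)$. Suppose that $q<n-1$ and $p>p_{c}$. On a bounded domain the spaces $W^{1,p}$ decrease as $p$ increases, so we may assume that $p<\bar{q}$. Lemma \ref{beads} with $L=1$ and Lemma \ref{glue} give a domain for which (ii) fails.
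\end{proof}

\subsection{The proof of Theorem \ref{teoB}}

\begin{proof}
$(iii)\rightarrow(i)$. Condition (iii) means that either $q\geq n-1$, or $q<n-1$ and $p<\bar{q}$. We argue as for Theorem \ref{teoA}, using case a of Lemma \ref{pack}. If $q\geq n-1$, we choose $q_{1}<n-1$ with $p<\bar{q}_{1}$.

$(i)\rightarrow(ii)$ is immediate.

$(ii)\rightarrow(iii)$. It is enough to construct a bounded counterexample for $q<n-1$ and $p=\bar{q}$, so that $\delta=1/(n-1)$. We use tapered fibres. For $N\geq1$ let $T$ be the tube of Lemma \ref{tube} with $L=1$ and
\[
\psi(t)=N^{-1}e^{-N\max\{t,0\}}.
\]
Let $w\in W^{1,p}(T)$ vanish for $x_{n}<0$. The integral of $\psi(x_{n})^{1-n}$ over $T$ equals $2|D(1)|$, and $|T|^{\delta}\preceq1/N$. Lemma \ref{tube} and H\"{o}lder's inequality therefore give
\[
\|Pw\|_{W^{1,q}(\mathbb{R}^{n})}\preceq N^{-1}\|\nabla w\|_{L^{p}(T)}+\|w\|_{L^{p}(T)}.
\]
For $y\in D(1)$ put $W(y,t)=w(\psi(t)y,t)$. Then $W(y,0)=0$ and $|\partial_{t}W|\leq2|\nabla w|(\psi(t)y,t)$. With $k=(n-1)N$, integration by parts gives, for a.e. $y$,
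\[
k\int_{0}^{1}|W|^{p}e^{-kt}\,dt\leq p\int_{0}^{1}|W|^{p-1}|\partial_{t}W|\,e^{-kt}\,dt.
\]
Since $dx=N^{1-n}e^{-kt}\,dy\,dt$ for $t>0$, it follows that $\|w\|_{L^{p}(T)}\preceq N^{-1}\|\nabla w\|_{L^{p}(T)}$. Thus $(T,P)$ is a fibre of length $1$ and width $1/N$, and
\begin{equation}
\|Pw\|_{W^{1,q}(\mathbb{R}^{n})}\preceq N^{-1}\|\nabla w\|_{L^{p}(T)}.\label{taper}
\end{equation}

Let $\Omega$ be the domain of Lemma \ref{glue} (ii), built from such fibres with $\sum1/N_{k}<\infty$. Given $u\in L^{1,p}(\Omega)$, let $u_{Q}$ be its mean on $Q$, and put
\[
g=E_{0}(u|_{Q}-u_{Q}),\qquad w=u-u_{Q}-g,\qquad Eu=u_{Q}+g+\sum_{k}E_{k}w.
\]
The cube and the fibres are bounded Lipschitz domains, so $u$ belongs to $W^{1,p}$ on each of them and $Eu$ is well defined. By the Poincar\'{e} inequality on $Q$ and (\ref{taper}), $\|\nabla Eu\|_{L^{q}(\mathbb{R}^{n})}\leq C\|\nabla u\|_{L^{p}(\Omega)}$. Since $Eu=u$ on $\Omega$ and $|\partial\Omega|>0$, (ii) fails.
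\end{proof}

\section{\label{sec4}Rearrangements and Measure Density}

For $p<p_{c}$ the definition of a $K$-thin ball involves only its density, and Lemma \ref{pack} becomes a distribution inequality for $\Theta_{\Omega}$. At $p=p_{c}$, Lemma \ref{beads} still gives fibres of small norm, provided that they are short. These two facts prove Theorem \ref{teoC}.

\begin{proof}[Proof of Theorem \ref{teoC}]
(i) Let $\Lambda_{0}=|B(0,3)|/c_{0}$ and $s=p/(M(p-q))$. Let $\Lambda\geq\Lambda_{0}$, and consider the balls $B(x,r)$ with $x\in\overline{\Omega}$, $r\leq r_{\Omega}$ and
\[
|B(x,r)|\geq\Lambda\,|\Omega\cap B(x,r)|.
\]
They are $K$-thin for $K=(\Lambda/\Lambda_{0})^{1/M}$. By case b of Lemma \ref{pack}, any disjoint family of them has total measure at most $C\Lambda^{-s}$. The $5r$-covering lemma gives
\[
|\{x\in\overline{\Omega}:\Theta_{\Omega}(x)>\Lambda\}|\leq C\Lambda^{-s}.
\]
As $\Omega$ is bounded, this also holds for $0<\Lambda<\Lambda_{0}$ with a larger $C$. The estimate for $\Theta_{\Omega}^{\ast}$ follows.

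Now fix one ball and let $\Lambda=|B(x,r)|/|\Omega\cap B(x,r)|$. Either $\Lambda<\Lambda_{0}$, or $|B(x,r)|\leq C\Lambda^{-s}$. In both cases $|\Omega\cap B(x,r)|\geq cr^{n+n/s}$.

(ii) It suffices to consider $p=p_{c}$. For $k\geq1$ let
\[
L_{k}=4^{-k},\qquad\beta_{k}=e^{-1/L_{k}},\qquad z_{k}=(2^{-k},\tfrac{1}{2},\dots,\tfrac{1}{2}).
\]
The closed discs $\overline{D(z_{k},2^{-k-2})}$ are disjoint, lie in $(0,1)^{n-1}$, and contain $\overline{D(z_{k},2\beta_{k})}$. Lemma \ref{beads} provides fibres $S_{k}$ of length $L_{k}$ and width $\beta_{k}$ with $\|E_{S_{k}}\|\preceq L_{k}^{\delta}$. By Lemma \ref{glue} (i), the resulting $\Omega$ is a bounded $(p,q)$-extension domain. The ball of radius $L_{k}/4$ centred at $(z_{k},L_{k}/2)\in\Omega$ meets $\Omega$ only in the $k$-th fibre. Its intersection with $\Omega$ therefore has measure $\preceq e^{-(n-1)/L_{k}}$, which tends to zero faster than any power of $L_{k}$.
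\end{proof}

\section{Appendix}

Here we verify Lemma \ref{tube}.

\begin{proof}
Let $T'=\{x:-1<x_{n}<L,\ \psi(x_{n})<|x'|<2\psi(x_{n})\}$. On $T'$ define
\[
R(x)=\left(\frac{\psi(x_{n})^{2}}{|x'|^{2}}\,x',\,x_{n}\right),\qquad\chi(x)=2-\frac{|x'|}{\psi(x_{n})}.
\]
The map $R$ sends $T'$ bijectively onto $\{x\in T:|x'|>\psi(x_{n})/2\}$. It preserves $x_{n}$ and fixes the lateral boundary of $T$. Since $|\psi'|\leq1$, the derivatives of $R$ and of its inverse are bounded by an absolute constant. Moreover $0\leq\chi\leq1$ and $|\nabla\chi|\leq3/\psi(x_{n})$.

On the slab $\Sigma=\{-1<x_{n}<L\}$ set $Pw=w$ in $T$, $Pw=\chi\cdot(w\circ R)$ in $T'$, and $Pw=0$ elsewhere. If $w$ is Lipschitz, then so is $Pw$. A change of variables and the bound $\psi\leq1$ give
\[
\|Pw\|_{W^{1,q}(\Sigma)}\preceq\|\nabla w\|_{L^{q}(T)}+\|w/\psi(x_{n})\|_{L^{q}(T)}.
\]
Lipschitz functions are dense in $W^{1,q}(T)$, because $T$ is a bi-Lipschitz image of a cylinder. So the estimate holds for every $w\in W^{1,q}(T)$.

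If $w$ vanishes for $x_{n}$ in some interval, then so does $Pw$, since $R$ preserves $x_{n}$. In particular, if $w=0$ for $x_{n}<0$, we may extend $Pw$ by zero to $x_{n}\leq-1$. We then extend it to $x_{n}>L$ by even reflection in the hyperplane $\{x_{n}=L\}$. This at most doubles the norm, and the resulting function has all the stated properties.
\end{proof}

\end{document}
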